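\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Skein module of the quaternionic manifold]{A short computation of the Kauffman bracket\\ skein module of the quaternionic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmer and Harris proved that the Kauffman bracket skein module of $S^3/Q_8$ is free of rank five once the cyclotomic polynomials are inverted. We give a short proof that can be checked by hand. It works over $\Z[A^{\pm1}]$ itself, where the result is due to Mroczkowski. Spanning comes from smoothing one crossing on a Klein bottle, and linear independence from reducing a quantum invariant modulo $2$.
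\end{abstract}

\maketitle

\section{Introduction}

Kauffman's bracket \cite{Ka} evaluates a framed link in $S^3$ by two local rules:
\begin{enumerate}
\item $L=A\,L_0+A^{-1}L_\infty$, where $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L$;
\item $L\sqcup\bigcirc=-(A^2+A^{-2})\,L$, where $\bigcirc$ is a trivial framed knot.
\end{enumerate}
Przytycki \cite{Pr91} and Turaev \cite{Tu} imposed the same rules in other $3$-manifolds.

\begin{defi}
For an oriented $3$-manifold $Y$ and a commutative ring $R$ with a chosen unit $A$, the skein module $S(Y;R)$ has a generator for each isotopy class of framed unoriented links in $Y$, the empty link $1$ among them, and the relations {\rm(1)} and {\rm(2)}. We put $\Lambda=\Z[A^{\pm1}]$ and $S(Y)=S(Y;\Lambda)$.
\end{defi}

Let $M$ be the quotient of the unit quaternions $S^3$ by left multiplication by $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$. Let $\mathcal R$ be obtained from $\Lambda$ by inverting $A^n-1$ for all $n\ge1$.

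After Hoste and Przytycki had treated the lens spaces and $S^1\times S^2$ \cite{HP93,HP95}, Gilmer and Harris \cite{GH} showed that $S(M;\mathcal R)\cong\mathcal R^5$ and conjectured that $S(M)$ has no torsion. Their spanning argument uses six families of handle slides, tetrahedral coefficients, and determinants evaluated by computer. Their independence argument uses an identity of van Wamelen and Lehmer's estimate for incomplete Gauss sums.

Mroczkowski \cite{Mr} settled the conjecture. He developed diagrams and Reidemeister moves for links in Seifert manifolds, and used them to prove freeness for all prism manifolds with first homology of order four.\footnote{This description of \cite{Mr} rests on its abstract and on the survey \cite{GaM}.} The dimension of $S(M;\mathbb Q(A))$ also follows from general theorems of Detcherry, Kalfagianni and Sikora \cite{DKS1,DKS2}, which depend on the representation theory of skein algebras at roots of unity.

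We prove the integral statement for $M$ directly, using none of these results.

\begin{thm}\label{main}
$S(M)$ is a free $\Lambda$-module of rank five.
\end{thm}

The defining presentation shows that $S(M;\mathcal R)=S(M)\otimes_\Lambda\mathcal R$, so the main theorem of \cite{GH} follows.

\begin{coro}
$S(M;\mathcal R)\cong\mathcal R^5$.
\end{coro}

For spanning, we smooth a single crossing and compare degrees. No coefficient has to be computed. For independence, we observe that a sum appearing in the quantum invariant of $M$ is, modulo $2$, a square root of $A^{-1}$, whereas $A$ is not a square in $\F_2(A)$. These two steps are the contribution of this note. Apart from basic topology, we quote only textbook formulas for labelled links, listed in Section~\ref{prelim}.

The other ideas are borrowed. Testing independence with quantum invariants is the method of \cite{GH}, later developed in \cite{GM}, and the sum just mentioned already occurs in \cite{GH}. Our decomposition of $M$ is a one-sided Heegaard splitting in the sense of Rubinstein \cite{Ru}. Smoothing diagrams on the base of an $I$-bundle is due to Przytycki \cite{Pr99}. Relations in a knot exterior are used to bound the skein modules of its fillings in \cite{Bu,DKS1}.

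The following reduction is also taken from \cite{GH}. The skein relations preserve the class of a link in $H_1(M;\Z_2)=Q_8/\{\pm1\}=\{1,\qi,\qj,\qk\}$, so
\[
S(M)=S_1(M)\oplus S_\qi(M)\oplus S_\qj(M)\oplus S_\qk(M).
\]
Conjugation by $\frac12(1+\qi+\qj+\qk)$ permutes $\qi,\qj,\qk$ cyclically. Left multiplication by this quaternion therefore induces an orientation preserving diffeomorphism of $M$ that permutes the last three summands cyclically. It suffices to prove that $S_1(M)\cong\Lambda^2$ and $S_\qi(M)\cong\Lambda$.

\section{Preliminary Remarks}\label{prelim}

A change of framing multiplies a link by a power of $-A^3$. Hence, however the three links in (1) are framed, we have $L=uL_0+vL_\infty$ for some units $u,v\in\Lambda$. This lets us ignore framings in Section~\ref{span}. Reversing the orientation of $M$ exchanges $A$ and $A^{-1}$, so we may orient $M$ as we please.

Let $T=\R^2/\Z^2$ and $\tau(s,t)=(s+\frac12,-t)$. Then $K=T/\tau$ is a Klein bottle, and $T\to K$ is its orientation cover. Let
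\[
N=\bigl(T\times[-\tfrac12,\tfrac12]\bigr)\big/\,(p,h)\sim(\tau p,-h)
\]
be the associated $I$-bundle over $K$. We regard $K$ as the zero section and identify $\partial N$ with $T=T\times\{\frac12\}$. Let $z$ be a straight curve on $T$ of direction $(0,1)$, framed by $T$.

\begin{lem}\label{split}
$M=N\cup_T V$, where $V$ is a solid torus whose meridian discs are bounded by the curves $2s+t=\mathrm{const}$. The curve $z$ has homology class $\qi$. A simple closed curve on $K$ has class $1$ or $\qi$ if it is two-sided, and class $\qj$ or $\qk$ if it is one-sided.
\end{lem}

\begin{proof}
Write a unit quaternion as $w_1+w_2\qj$ with $w_1,w_2\in\mathbb C$. Then $\qi$ sends $(w_1,w_2)$ to $(iw_1,iw_2)$, and $\qj$ sends it to $(-\bar w_2,\bar w_1)$. Put $h=|w_1|^2-|w_2|^2$. Where $|h|<1$, also put
\[
s=\frac{\arg w_1-\arg w_2}{2\pi},\qquad t=\frac{\arg w_1+\arg w_2}{\pi}.
\]
The ambiguity of the two arguments and the action of $\qi$ translate $(s,t)$ by $(1,2)$, $(-1,2)$ and $(0,1)$, which generate $\Z^2$. So $\{|h|<1\}/\langle\qi\rangle=T\times(-1,1)$, and $\qj$ acts on this by $(p,h)\mapsto(\tau p,-h)$. The image of $\{|h|\le\frac12\}$ in $M$ is thus $N$. The rest of $M$ is $V=\{h\ge\frac12\}/\langle\qi\rangle$, which is fibred in discs by the map $\frac2\pi\arg w_1=2s+t$ to $\R/\Z$.

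A lift of $z$ to $S^3$ joins a point $w$ to $\qi w$, so $z$ has class $\qi$. A curve on $K$ has class $1$ or $\qi$ exactly when it lifts to a loop in $S^3/\langle\qi\rangle$. This means that it lifts to a loop in $T$, that is, that it is two-sided.
\end{proof}

A straight curve on $T$ of primitive direction $(a,b)$ with $2a+b\ne0$ is therefore a closed braid in $V$ with $|2a+b|$ strands. In particular, we can view $V$ as a thickened annulus with core $z$. Then $S(V)=\Lambda[z]$, where $z^n$ consists of $n$ parallel copies of $z$ \cite{Pr99}.

\begin{lem}\label{braid}
In $S(V)$, a closed braid with $n$ strands is a polynomial in $z$ of degree $n$ whose leading coefficient is a unit.
\end{lem}

\begin{proof}
Draw the braid in the annulus and smooth all crossings. Smoothing each one in the direction of the braid gives $z^n$, with a unit coefficient. Any other choice meets some radial arc in only $n-2$ points, and so has at most $n-2$ essential circles.
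\end{proof}

We next derive a surgery description. Let $W\subset S^3$ be a standard solid torus, and let $U$ be the $0$-framed core of the complementary solid torus. By a \emph{$2$-cable} we mean a simple closed curve on $\partial W$ that runs twice along the longitude and once, in either sense, along the meridian, framed by $\partial W$.

\begin{lem}\label{surgery}
With a suitable orientation, $M$ is surgery on $U\cup J$, where $J$ is a $2$-cable with two positive twists added to its framing. The curve $z$ is a $0$-framed meridian of $J$.
\end{lem}

\begin{proof}
Cap off each annulus $s=\mathrm{const}$ in $N$ with two discs, forming a round sphere with longitude $2\pi t$ and height $h$. The caps sweep out a solid torus with meridian $z$. Its core $J$ is traced by the poles. The resulting closed manifold is $[0,\frac12]\times S^2$ with its ends glued by $(t,h)\mapsto(-t,-h)$. This map is the half turn about the axis through the points $t=0$ and $t=\frac12$ of the equator. Let $C$ be the great circle perpendicular to this axis. It consists of the poles and the arcs $t=\pm\frac14$.

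Rotating the sphere at level $s$ about the axis through the angle $2\pi s$ identifies the closed manifold with $S^1\times S^2$. It carries $J$ to a curve on the torus $S^1\times C$ that runs twice around $S^1$ and once around $C$. Now $S^1\times S^2$ is surgery on $U$, with $S^1\times C$ corresponding to $\partial W$, so $J$ becomes a $2$-cable. The curve $t=\frac14$ on $T$ lies on $S^1\times C$. Hence the framing of the $2$-cable has direction $(1,0)$ on $T$.

To recover $M$, we refill $N$ along the direction $(1,-2)$, by Lemma~\ref{split}. This differs from $(1,0)$ by two meridians of $J$. We orient $M$ so that these two twists are positive.
\end{proof}

Finally we list the formulas that we quote. Put $[k]=(A^{2k}-A^{-2k})/(A^2-A^{-2})$, and define polynomials by $e_0=1$, $e_1=z$ and $e_{n+1}=ze_n-e_{n-1}$. Labelling a framed knot by a polynomial means replacing it by the corresponding combination of parallel copies. The bracket $\langle\ \rangle$ in $S^3$ is normalized by $\langle1\rangle=1$. The following are in \cite[Chapters 13 and 14]{Li}; for the fusion and half-twist formulas see also \cite{KL,MV}.

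\begin{enumerate}
\item[(a)] A positive twist in a component labelled $e_{k-1}$ multiplies the skein by $(-1)^{k-1}A^{k^2-1}$.
\item[(b)] A $0$-framed unknot labelled $e_{k-1}$ has bracket $(-1)^{k-1}[k]$. Adding a $0$-framed meridian labelled $e_{m-1}$ to any component labelled $e_{k-1}$ multiplies the skein by $(-1)^{m-1}[mk]/[k]$.
\item[(c)] Take the closed $2$-braid in $W$ with one crossing, of sign $\pm$, with the blackboard framing and the label $e_n$. By the fusion and half-twist formulas, it equals $\sum_{j=0}^n\bigl((-1)^{n-j}A^{2j(j+1)-n(n+2)}\bigr)^{\pm1}e_{2j}$ in $S(W)$.
\item[(d)] Let $r\ge3$, and let $A$ be a complex number such that $A^4$ is a primitive $r$th root of unity. Put $\omega=\sum_{k=1}^{r-1}(-1)^{k-1}[k]\,e_{k-1}$. The bracket is unchanged when a strand slides over a component labelled $\omega$.
\end{enumerate}

A $2$-cable is the closed braid in (c) with one extra twist of the same sign as its crossing. By (a) and (c), a $2$-cable labelled $e_n$ therefore equals
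\begin{equation}\label{cable}
\sum_{j=0}^n(-1)^jA^{\pm2j(j+1)}e_{2j}\ \in\ S(W).\tag{$*$}
\end{equation}
We will use only that the coefficient of $e_0$ here is $1$, and that the other terms are multiples of $e_2,e_4,\dots,e_{2n}$.

\section{Spanning}\label{span}

Let $x$ and $y$ be the one-sided curves $t=0$ and $t=\frac12$ on $K$. Let $\gamma_\pm$ be straight curves on $T$ of directions $(1,\pm1)$.

\begin{lem}\label{square}
There are units $u_\pm,v_\pm\in\Lambda$ such that, in $S(N)$,
\[
\gamma_+=u_+\,(x\cup y)+v_+\,z,\qquad \gamma_-=u_-\,(x\cup y)+v_-\,z.
\]
\end{lem}

\begin{proof}
We obtain $K$ from the cylinder $[0,\frac12]\times\R/\Z$ by gluing $(0,t)$ to $(\frac12,-t)$. Consider the square $[0,\frac12]^2$ in this cylinder. Its horizontal sides close up to $x$ and $y$. Its vertical sides join to form the circle $s=0$, which is the projection of $z$. Its diagonals join to form a closed curve $D$ with one double point.

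The two lifts of $D$ to $T$ are the lines $t=s$ and $t=\frac12-s$, which are $\gamma_+$ and $\gamma_-$. So each of these knots has a one-crossing diagram on $K$ with underlying curve $D$. The two smoothings of $D$ are isotopic to the horizontal sides and to the vertical sides (Figure~\ref{fig}). Now apply the skein relation.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.6]
\foreach \a in {0,1.8,3.6} {\draw[gray,dashed] (\a,0) rectangle (\a+1,1);}
\draw[thick] (0,0)--(1,1);
\draw[thick] (0,1)--(1,0);
\draw[thick] (1.8,0) .. controls (2.3,0.45) .. (2.8,0);
\draw[thick] (1.8,1) .. controls (2.3,0.55) .. (2.8,1);
\draw[thick] (3.6,0) .. controls (4.05,0.5) .. (3.6,1);
\draw[thick] (4.6,0) .. controls (4.15,0.5) .. (4.6,1);
\node at (0.5,-0.2) {$D$};
\node at (2.3,-0.2) {$x\cup y$};
\node at (4.1,-0.2) {$z$};
\end{tikzpicture}
\caption{The curve $D$ and its smoothings. In $K$ the two lower corners are identified, and so are the two upper corners.}
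\label{fig}
\end{figure}

\begin{propo}\label{spanning}
$S_1(M)$ is spanned by $1$ and $z^2$, and $S_\qi(M)$ is spanned by $z$.
\end{propo}

\begin{proof}
We first show that the powers of $z$ span $S_1(M)\oplus S_\qi(M)$. Take a link of class $1$ or $\qi$. Push it off the core of $V$ and into $N$, project it to $K$, and smooth all crossings. This reduces us to a union of disjoint simple closed curves on $K$, of the same homology class. The two-sided components lift to $T$, so we can push them along the fibres of $N$ into $V$.

By Lemma~\ref{split}, the number of one-sided components is even. Suppose that it is not zero, and remove M\"obius neighbourhoods of two of them. What remains of $K$ is connected, has two boundary circles, and has Euler characteristic $0$, so it is an annulus. Hence there is no third one-sided component, and some diffeomorphism of $K$ carries $x\cup y$ to the given pair. It extends to a diffeomorphism of $N$, which we may take to preserve orientation by reversing the fibres if necessary. By Lemma~\ref{square}, the pair is then a linear combination, in $S(N)$, of two curves on $T$. So the whole link lies in the image of $S(V)=\Lambda[z]$.

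We now lower the degree. Eliminating $x\cup y$ in Lemma~\ref{square} gives $\gamma_+=u\,\gamma_-+v\,z$ in $S(N)$, for some $u,v\in\Lambda$. This relation holds in the complement of the interior of $V$, so it persists when we place $z^n$ near the core of $V$:
\[
\gamma_+\cup z^n=u\,(\gamma_-\cup z^n)+v\,z^{n+1}\qquad\text{in }S(M),\quad n\ge0.
\]
The curves $\gamma_+$ and $\gamma_-$ are closed braids in $V$ with $3$ strands and $1$ strand. Thus the link on the left is a closed braid with $n+3$ strands, while those on the right have $n+1$. By Lemma~\ref{braid}, $z^{n+3}$ is a linear combination of lower powers of $z$. By induction, $1$, $z$ and $z^2$ span $S_1(M)\oplus S_\qi(M)$. Their homology classes are $1$, $\qi$ and $1$.
\end{proof}

\section{Linear Independence}

\begin{propo}\label{indep}
In $S(M)$, the element $z$ is not torsion, and $1$ and $z^2$ are linearly independent over $\Lambda$.
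\end{propo}

We prepare for the proof by computing a quantum invariant. Let $r$ be an odd prime, $\zeta=e^{\pi i/r}$ and $q=\zeta^2$. Thus $\zeta^r=-1$, and both $q$ and $\zeta^4$ are primitive $r$th roots of unity.

\begin{defi}
For a framed link $L$ in the complement of the surgery link of Lemma~\ref{surgery}, let $I_r(L)$ be the value at $A=\zeta$ of the bracket of $U\cup J\cup L$, with $U$ and $J$ labelled $\omega$.
\end{defi}

Every framed link in $M$ can be moved into this complement, uniquely up to isotopy and slides over $U$ and $J$. By (d), $I_r$ is therefore a well-defined map $S(M)\to\mathbb C$. It is $\Lambda$-linear, with $A$ acting on $\mathbb C$ as $\zeta$. Up to normalization it is the Witten--Reshetikhin--Turaev invariant. Put
\[
F_m=\sum_{k=0}^{r-1}(-1)^kq^{k^2+mk}\ \in\ \Z[\zeta],\qquad m\ge0.
\]

\begin{propo}\label{values}
There is a constant $c_r\ne0$ such that $I_r(e_{m-1}(z))=(-1)^mc_r\,(F_m-1)$ for all $m\ge1$.
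\end{propo}

\begin{proof}
First consider the Hopf link formed by $U$, labelled $\omega$, and the core of $W$, labelled $e_{2j}$, where $0\le j\le r-2$. By (b), its bracket is
\[
\sum_{l=1}^{r-1}[l]\,[(2j+1)l]=\frac1{(q-q^{-1})^2}\sum_{l=0}^{r-1}\bigl(q^{(2j+2)l}+q^{-(2j+2)l}-q^{2jl}-q^{-2jl}\bigr).
\]
Summing the geometric series, we get $0$ if $j>0$, and $d=-2r/(q-q^{-1})^2$ if $j=0$. By \eqref{cable}, the link formed by $U$, labelled $\omega$, and a $2$-cable, labelled $e_{k-1}$, then has bracket $d$ for each $k$ with $1\le k\le r-1$.

Now expand the label $\omega$ on $J$. The term $e_{k-1}$ has coefficient $(-1)^{k-1}[k]$. Removing the meridian $e_{m-1}(z)$ contributes $(-1)^{m-1}[mk]/[k]$, and removing the two twists contributes $q^{k^2-1}$. Hence
\[
I_r(e_{m-1}(z))=\frac{(-1)^md}{q\,(q-q^{-1})}\sum_{k=1}^{r-1}(-1)^kq^{k^2}\bigl(q^{mk}-q^{-mk}\bigr).
\]
Since $r$ is odd, the substitution $k\mapsto r-k$ turns $-(-1)^kq^{k^2-mk}$ into $(-1)^kq^{k^2+mk}$. The last sum is therefore $2(F_m-1)$.
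\end{proof}

\begin{lem}\label{sums}
We have $F_2=q^{-1}$ and $F_3=q^{-2}(2-F_1)$. Moreover,
\[
\zeta F_1^{\,2}\equiv1\pmod{2\,\Z[\zeta]}.
\]
\end{lem}

\begin{proof}
Shifting the index by one gives
\[
q^{m+1}F_{m+2}=-\sum_{k=1}^{r}(-1)^kq^{k^2+mk}=2-F_m.
\]
Also $F_0=1$, because its terms $k$ and $r-k$ cancel for $0<k<r$. The cases $m=0$ and $m=1$ give the two equalities.

In $F_1=\sum_{k=0}^{r-1}(-1)^kq^{k(k+1)}$, the terms $k$ and $r-1-k$ are equal. Modulo $2$, only the middle term $k=(r-1)/2$ survives. So $F_1\equiv q^{(r^2-1)/4}$, and $\zeta F_1^{\,2}\equiv\zeta^{r^2}=-1\equiv1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{indep}]
We have $I_r(z)=c_r(q^{-1}-1)\ne0$. If $az=0$ with $a\in\Lambda$, then $a(\zeta)=0$ for every $r$, and so $a=0$.

Since $e_2(z)=z^2-1$, it remains to rule out a relation $a\cdot1+b\,e_2(z)=0$ with $a,b\in\Lambda$ not both zero. By Proposition~\ref{values}, such a relation gives
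\[
a(\zeta)\,(F_1-1)+b(\zeta)\,(F_3-1)=0\qquad\text{for every odd prime }r.
\]
These equations of complex numbers remain true when $a$ and $b$ are divided by a common power of $2$. So we may assume that $a$ and $b$ do not both lie in $2\Lambda$.

Reduce modulo $2$. By Lemma~\ref{sums}, $F_3\equiv\zeta^{-4}F_1$, so
\[
\bigl(a(\zeta)+\zeta^{-4}b(\zeta)\bigr)F_1\equiv a(\zeta)+b(\zeta).
\]
Square this, multiply by $\zeta$, and use $\zeta F_1^{\,2}\equiv1$. We find that the Laurent polynomial
\[
P=(a+A^{-4}b)^2+A\,(a+b)^2\ \in\ \F_2[A^{\pm1}]
\]
vanishes in $\Z[\zeta]/(2)=\F_2[A^{\pm1}]/(1+A+\dots+A^{r-1})$. As $r$ can be arbitrarily large, $P=0$.

A square in $\F_2[A^{\pm1}]$ involves only even powers of $A$. So the first summand of $P$ involves only even powers and the second only odd powers, and both must vanish. Then $a=b=A^{-4}b$ in $\F_2[A^{\pm1}]$, which forces $a=b=0$ there. This contradicts our assumption.
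\end{proof}

By Propositions~\ref{spanning} and~\ref{indep}, $S_1(M)$ is free on $1$ and $z^2$, and $S_\qi(M)$ is free on $z$. The symmetry described in the introduction carries $z$ to free generators of $S_\qj(M)$ and $S_\qk(M)$. This proves Theorem~\ref{main}. \qed

\end{document}
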